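\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathcal B}
\newcommand{\oB}{\mathring{\mathcal B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Total positivity and regularity for arbitrarily twisted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split real Kac--Moody group, not necessarily symmetrizable. A total order on its character lattice determines a twisted flag variety $G/Q$ and a twisted Bruhat order on the Weyl group. We show that the Richardson decomposition makes the totally nonnegative part of $G/Q$ a regular CW complex, with the intervals of this order as its face poset, if and only if every interval is finite and thin. The closed cells are then semialgebraic, hence piecewise linear, balls. For an arbitrary twist we obtain such a ball for each finite thin interval.

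This extends the regularity theorem of He and Xie, which concerns a single parabolic twist of a symmetrizable group and gives topological balls. The proof uses neither canonical bases nor the Poincar\'e conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Total positivity and the regularity theorem}
Lusztig \cite{L94,L19} attached a monoid $G_{\ge0}$ to a split real reductive or Kac--Moody group $G$, and used it to define the totally nonnegative part of $G/B^+$. In finite type, Rietsch \cite{Ri99,Ri06} showed that the open Richardson varieties cut this space into cells, and Galashin, Karp and Lam \cite{GKL22} proved that the cells form a regular CW complex. Hersh \cite{Her14} had earlier treated the link of the identity in $U^-_{\ge0}$. Bao and He \cite{BH21,BH24} extended these results to symmetrizable Kac--Moody groups.

The closest work to ours is that of He and Xie \cite{HX26a}. They proved the regularity theorem for $G/{}^JB^+$, where ${}^JB^+$ is obtained from $B^+$ by reversing the roots of one standard Levi subgroup. Regularity has since been deduced from \cite{BH24} for the wonderful compactification \cite{HX26b} and for affine models of tilted Richardson varieties \cite{HY26}.

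In these papers the Cartan matrix is symmetrizable, since the parametrization of the cells rests on canonical bases. The Borel subgroup is twisted at most once, and the closed cells are identified only as topological balls. We remove these three restrictions.

\subsection{Generalization to arbitrary twists}
Let $G$ be the real minimal Kac--Moody group of any generalized Cartan matrix. Let $W$ be its Weyl group and $\Phi=\Phi^+\sqcup\Phi^-$ its set of real roots. Fix a total order $\succ$ on the character lattice, compatible with addition, and put
\[\Psi=\{\beta\in\Phi:\beta\succ0\}.\]
Let $Q\subseteq G$ be the corresponding triangular subgroup (\S\ref{sec:Q}). The \emph{twisted flag variety} is $\B=G/Q$. Spaces of this kind go back to Billig and Dyer \cite{BD94}. The $B^+$-orbits $\oB_w$ and the $B^-$-orbits $\oB^v$ are indexed by $W$. We set
\[\oB_{v,w}=\oB^v\cap\oB_w,\qquad \B_{\ge0}=\overline{G_{\ge0}Q/Q},\qquad \B_{v,w,>0}=\B_{\ge0}\cap\oB_{v,w}.\]

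Throughout the paper, $\le$ is Dyer's \emph{twisted Bruhat order} \cite{Dy92}. It is generated by the relations $u<s_\beta u$ for $\beta\in\Phi^+\cap u\Psi$. It has a length function $\ell^\Psi$, and we write $\ell(v,w)=\ell^\Psi(w)-\ell^\Psi(v)$.

An interval is \emph{thin} if, for each pair of consecutive covers $a\lessdot b\lessdot c$ in it, $[a,c]$ has exactly four elements. It is \emph{spherical} if it is finite and thin. We say that $[v,w]$ \emph{satisfies} (L) if
\begin{equation}\tag{L}
\text{for all } v\le v'<w'\le w \text{ there is } \beta\in\Phi^+ \text{ with } v'<s_\beta v' \text{ and } s_\beta w'<w'.
\end{equation}
This is a weak form of the generalized lifting property of Tsukerman and Williams \cite{TW15}.

\begin{theorem}\label{thm:global}
For any generalized Cartan matrix and any order $\succ$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every interval of $(W,\le)$ is spherical.
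\item[(b)] Every interval of $(W,\le)$ satisfies \textup{(L)}.
\item[(c)] The sets $\B_{v,w,>0}$, for $v\le w$, are the cells of a regular CW structure on $\B_{\ge0}$ whose face order is the inclusion of intervals.
\end{enumerate}
If these hold, then $\B_{v,w,>0}\cong\R_{>0}^{\ell(v,w)}$ is a connected component of $\oB_{v,w}$, and its closure is semialgebraically homeomorphic to a simplex.
\end{theorem}

The conditions can fail. For affine $SL_2$ and $\Psi=\{\alpha+n\delta:n\in\mathbb Z\}$, the poset $W$ is a chain. Our second result applies to every twist, one interval at a time.

\begin{theorem}\label{thm:local}
For $v\le w$, the following are equivalent.
\begin{enumerate}
\item[(a)] The interval $[v,w]$ is spherical.
\item[(b)] The interval $[v,w]$ satisfies \textup{(L)}.
\item[(c)] Some subset $R\subseteq\B$ is a regular CW complex with one cell $R\cap\oB_{v',w'}$ for each subinterval $[v',w']$ of $[v,w]$, and with the inclusion of intervals as face order.
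\end{enumerate}
If these hold, there is a canonical such $R$ inside $\B_{\ge0}$. Its cells are connected components $Y_{v',w'}\cong\R_{>0}^{\ell(v',w')}$ of the strata $\oB_{v',w'}$, and their closures are semialgebraically homeomorphic to simplices.
\end{theorem}

For $J\subseteq I$, where $I$ indexes the simple roots, let $\Phi_J$ be the root subsystem generated by $J$.

\begin{corollary}\label{cor:iterated}
Let $I=J_0\supseteq J_1\supseteq\dots\supseteq J_k=\emptyset$ and $\epsilon_1,\dots,\epsilon_k\in\{+,-\}$. The conditions of Theorem \ref{thm:global} hold for
\[\Psi=\bigsqcup_{j=1}^k\epsilon_j\,(\Phi^+_{J_{j-1}}\setminus\Phi_{J_j}).\]
\end{corollary}

The case $k=2$ with signs $(+,-)$ contains the main theorem of \cite{HX26a}. To our knowledge, even the case $k=1$ is new for non-symmetrizable groups.

\subsection{Difficulty and strategy}
We follow Bao and He \cite{BH24} in using a product structure on the cells. The rank one computation that places a cell inside a chart is adapted from \cite[\S4]{HX26a}. Both papers start from the Marsh--Rietsch parametrization \cite{MR04,BH21}, and \cite{HX26a} reduces to it by lowering $w$ into a parabolic subgroup. For general $\Psi$ there is no such subgroup. Moreover, the usual charts need not be open in $\B$.

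We therefore move both ends of the interval. Condition (L) guarantees that, after finitely many moves $(v,w)\mapsto(sv,sw)$, one parameter can be split off. Each move has a geometric counterpart, familiar from the recursion for $R$-polynomials \cite{KL79}. We define the positive cells intrinsically, by signs attached to the torus fixed points, and show that the moves respect this definition. Their consistency follows from the fact that $\R^m$ has one end for $m\ge2$. All the maps are semialgebraic, so the Hauptvermutung of Shiota and Yokoi \cite{SY84} can replace the Poincar\'e conjecture.

Two questions are not settled here. When the conditions of Theorem \ref{thm:global} fail, we do not determine all of $\B_{\ge0}$: we prove only $Y_{v,w}\subseteq\B_{v,w,>0}$, for spherical $[v,w]$. We also do not address the conjecture of \cite{HX26a} on canonical bases of tensor products.

\section{Preliminary}

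\subsection{Kac--Moody groups}\label{sec:KM}
Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Choose a root datum with character lattice $X$, in which the simple roots are linearly independent and the simple coroots are part of a basis. The flag varieties do not depend on this choice. We identify groups and varieties with their real points.

Fix a pinning $(T,B^\pm=TU^\pm,x_i,y_i)$, and write $U_\beta$ for the real root subgroups. Let $T_{>0}$ be the identity component of $T$. The monoid $G_{\ge0}$ is generated by $T_{>0}$ and the $x_i(a),y_i(a)$ with $a>0$. Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ by reduced words. For $a\ne0$ we have
\begin{equation}\label{eq:SL2}
y_i(a)=x_i(a^{-1})\,\dot s_i\,\alpha_i^\vee(a)\,x_i(a^{-1}),\qquad
x_i(a^{-1})=y_i(a)\,\dot s_i^{-1}\alpha_i^\vee(a)\,y_i(a).
\end{equation}
Also $\dot s_iy_i(-a)=x_i(a)\dot s_i$ and $y_i(a)\dot s_i=\dot s_ix_i(-a)$ for all $a$.

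Let $\V=\bigoplus_\mu\V_\mu$ be the direct sum of all simple integrable highest weight and lowest weight modules of $\mathfrak g=\mathfrak g(A)$. The group $G$ acts faithfully on $\V$. Fix a regular dominant weight $\lambda$ and a highest weight vector $\eta$ of weight $\lambda$. Fix a cocharacter $\tau$ with $\langle\alpha_i,\tau\rangle<0$ for all $i$.

We recall the ind-variety structure of $G$; see \cite[Ch.~VII]{Kum02}. Let $G_N$ be the union of the sets $B^+\dot wB^+\cap B^-\dot w'B^-$ with $w,w'$ of Coxeter length at most $N$. A subset of some $G_N$ is called \emph{bounded}. Products and inverses of bounded sets are bounded, and a bounded set moves each vector of $\V$ within a finite-dimensional subspace.

With the topology of pointwise convergence on $\V$, each $G_N$ is a locally compact semialgebraic space. The matrix coefficients and the group operations are continuous and semialgebraic. The three factors of $g\in G_N\cap U^-TU^+$ lie in $G_N$ and depend continuously and semialgebraically on $g$. We give $G$ the inductive limit topology.

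These facts do not require symmetrizability, for the following reason. Any $u\in U^-$ acts as $\exp(\sum_\gamma E_\gamma)$ with $E_\gamma\in\mathfrak g_\gamma$, where $\gamma$ runs over all negative roots, real or imaginary. Then
\begin{equation}\label{eq:log}
(u\eta)_{\lambda+\gamma}=E_\gamma\eta+\big(\text{terms }E_{\gamma_1}\cdots E_{\gamma_m}\eta\text{ with }m\ge2,\ \textstyle\sum\gamma_j=\gamma\big).
\end{equation}
The map $E\mapsto E\eta$ is injective on $\mathfrak n^-$. Indeed, its kernel contains no $f_i$, and is stable under $\operatorname{ad}e_i$ outside the simple root spaces, so it vanishes by \cite[Lemma 1.5]{Kac90}. Hence every matrix coefficient of $u$ is a polynomial in the coordinates of $u\eta$. This identifies $U^-\cap G_N$ with an open subset of a finite union of Schubert varieties. The same applies to $U^+$, and finitely many translates of $U^-TU^+$ cover $G_N$.

\subsection{The group $Q$}\label{sec:Q}
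Define
\[U_\succ=\{g\in G:(g-1)\V_\mu\subseteq\V_{\succ\mu}\text{ for all }\mu\},\qquad Q=TU_\succ,\]
and define $U_\prec$ by reversing the order. The set $U_\succ$ consists of the elements that preserve the $\succ$-lowest component of every vector. So it is a group, and it contains $U_\beta$ for $\beta\in\Psi$. The group $Q$ is closed, each $Q\cap G_N$ is semialgebraic, and $U_\prec\cap Q=1$. We give $\B=G/Q$ the quotient topology, so that $G\to\B$ is open. Put $o=Q/Q$ and $o_r=\dot r\,o$.

\begin{lemma}\label{lem:gauss}
Every $q\in Q$ has the form $u^-tu^+$ with $u^\pm\in U^\pm\cap U_\succ$ and $t\in T$. If $q\in U_\succ$, then $t=1$.
\end{lemma}

\begin{proof}
The coefficient of $\eta$ in $q\eta$ is nonzero, so $q=u^-tu^+$ by the Birkhoff decomposition. All weights of $u^-\eta$ are $\succeq\lambda$. Write $u^-=\exp\sum E_\gamma$. Suppose that $E_\gamma\ne0$ for some $\gamma\prec0$, and choose $-\gamma$ of least height. Then \eqref{eq:log} gives $(u^-\eta)_{\lambda+\gamma}=E_\gamma\eta\neq0$, a contradiction. Thus $u^-\in U_\succ$ and $u^+\in Q$. The diagonal blocks $\V_\mu\to\V_\mu$ of $u^+$ are the identity, which gives the remaining assertions.
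\end{proof}

The Chevalley involution exchanges $x_i(a)$ with $y_i(a)$ and inverts $T$. It sends $\dot s_i$ to $\dot s_i^{-1}$ and $U_\succ$ to $U_\prec$. Replacing $\succ$ by $\prec$ reverses $\le$. We prove all statements for all orders at once, so each has a \emph{dual}, obtained by applying this involution.

\subsection{Combinatorial results}
The twisted length is
\[\ell^\Psi(w)=\ell(w)-2\,\#\{\beta\in\Phi^+\setminus\Psi:w\beta\in\Phi^-\}.\]
By \cite[\S1]{Dy92}, it is strictly increasing for $\le$, and $\ell^\Psi(s_iw)=\ell^\Psi(w)\pm1$. For $\beta\in\Phi^+$, we have $w<s_\beta w$ if and only if $w^{-1}\beta\in\Psi$. If $s$ is a simple reflection and $v\le w$, then
\begin{equation}\label{eq:Z}
\min(v,sv)\le\min(w,sw),\qquad\max(v,sv)\le\max(w,sw).
\end{equation}
It suffices to check this for $w=s_\beta v$, where it holds because $s$ permutes the positive roots other than its own.

From now on $s=s_i$. We call $s$ a \emph{cut} of $(v,w)$ if $v<sv$ and $sw<w$. If $s$ raises both $v$ and $w$, or lowers both, we call $(sv,sw)$ a \emph{shift} of $(v,w)$. Shifts preserve $\ell(v,w)$.

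\begin{lemma}\label{lem:moves}
Let $[v,w]$ satisfy \textup{(L)}.
\begin{enumerate}
\item If $v<sv$ and $w<sw$, then $[v,sw]$ satisfies \textup{(L)}. Hence shifts preserve \textup{(L)}.
\item If $v<w$, then finitely many shifts lead to a pair that has a cut.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma(v,w)=v\Psi\cap(-w\Psi)$. Condition (L) asks for a positive root in each $\Sigma(v',w')$.

(1) Let $v\le v'<w'\le sw$. If $w'<sw'$, then $w'\le w$ by \eqref{eq:Z}, and (L) applies. If $s$ is a cut of $(v',w')$, take $\alpha_i$. Otherwise $s$ lowers both elements, and $v\le sv'<sw'\le w$. A positive root $\beta\in\Sigma(sv',sw')$ differs from $\alpha_i$, so $s\beta$ is a positive root in $\Sigma(v',w')$. Downward shifts are handled by the dual statement.

(2) Let $\beta\in\Sigma(v,w)$ be a positive root of least height. If $\beta$ is simple, we have a cut. Otherwise choose $i$ with $m=\langle\beta,\alpha_i^\vee\rangle>0$, so that $s\beta=\beta-m\alpha_i$ is positive and of smaller height. By minimality $\alpha_i\notin\Sigma(v,w)$. Also $-\alpha_i\notin\Sigma(v,w)$, since otherwise $s\beta\in\Sigma(v,w)$. So $(sv,sw)$ is a shift, and $s\beta\in\Sigma(sv,sw)$. Repeat.
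\end{proof}

This gives an \emph{induction principle} for intervals satisfying (L). We induct on $\ell(v,w)$. In each positive length it suffices to treat the pairs that have a cut, and to show that the statement is preserved by shifts.

The next proof is a version of Dyer's argument with reflection orders \cite{Dy92}.

\begin{proposition}\label{prop:thin}
A spherical interval satisfies \textup{(L)}.
\end{proposition}

\begin{proof}
Label a cover $u\lessdot s_\beta u$ by $\beta\in\Phi^+$. Consider a diamond $a\lessdot b\lessdot c$, $a\lessdot b'\lessdot c$, with labels $(\beta_1,\beta_2)$ and $(\beta_1',\beta_2')$. Since $s_{\beta_2}s_{\beta_1}=s_{\beta'_2}s_{\beta'_1}\neq1$, the four roots lie in a plane $\Pi$. We first show:

(a) \emph{$\beta_2$ and $\beta_1'$ lie on the same side of the line $\R\beta_1$.}

The real roots in $\Pi$ form the root system of a dihedral group $W'$, with two simple roots \cite[\S5.7]{MP95}. Join two elements of $W'a$ if they differ on the left by a simple reflection of $W'$, and orient the edges by $\le$. This graph is a line or a cycle. It has a source or a sink, since otherwise $b$ and $b'$ would be comparable.

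By duality assume that $u$ is a source. Then $\Phi^+\cap\Pi\subseteq u\Psi$, so $t\mapsto tu$ identifies the directed Bruhat graph of $W'$ with that of the coset. Thus $a,b,b',c$ correspond to elements of lengths $k,k+1,k+1,k+2$ in $W'$. The orbit $W'\lambda$ is the vertex set of a convex polygon, possibly infinite, on whose boundary the length increases in both directions from $\lambda$. So $a,b,c,b'$ give a convex quadrilateral, in this cyclic order. Its sides $ab$, $bc$, $ab'$ are negative multiples of $\beta_1,\beta_2,\beta_1'$. This proves (a).

Subintervals of spherical intervals are spherical, so it suffices to find $\beta$ for the endpoints $v<w$. There are finitely many labels. Choose a real linear form $f$ that is positive on the labels in $v\Psi$ and negative on the others, such that the slopes $f(\beta)/\operatorname{ht}(\beta)$ are distinct. Take the maximal chain from $v$ to $w$ with the lexicographically least sequence of slopes.

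If two consecutive slopes decreased, then by (a) the other half of that diamond would give a smaller sequence. So the slopes increase. The first label lies in $v\Psi$, and hence so does the last label $\beta$. Then $v<s_\beta v$ and $s_\beta w<w$.
\end{proof}

\subsection{Topological results}
A \emph{semialgebraic manifold} is a semialgebraic set that is locally semialgebraically homeomorphic to open subsets of a closed half-space. We use the theorem of Shiota and Yokoi \cite{SY84}: semialgebraically homeomorphic compact polyhedra are PL homeomorphic. For the topological analogue of the next lemma, which needs the Poincar\'e conjecture, see \cite[Lemma 2.7]{La26}.

\begin{lemma}\label{lem:ball}
Let $M$ be a compact semialgebraic manifold whose interior is semialgebraically homeomorphic to $\R^n$. Then $M$ is semialgebraically homeomorphic to an $n$-simplex.
\end{lemma}

\begin{proof}
Assume $n\ge1$, and triangulate $M$ semialgebraically \cite[Theorem 9.2.1]{BCR98}. The link of a point depends only on the semialgebraic germ \cite{CK92}, so $M$ is a PL manifold by \cite{SY84}. Attach a cone to $\partial M$, and call the result $\hat M$. By the PL collar theorem, the complement of the apex in $\hat M$ is semialgebraically homeomorphic to the interior of $M$.

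Passing to one-point compactifications, $\hat M$ is semialgebraically homeomorphic to a sphere. By \cite{SY84} it is a PL sphere. The cone is the star of a vertex, hence a PL ball. By Newman's theorem \cite[Corollary 3.13]{RS72}, the closure $M$ of its complement is a PL ball.
\end{proof}

\section{The product structure}

\subsection{The strata}
Put $\oB_w=B^+o_w$ and $\oB^v=B^-o_v$. The following facts are close to results of \cite{BD94}, and the polytope argument is due to Peterson and Kac \cite{PK83}. We include proofs in our setting.

\begin{lemma}\label{lem:strata}
We have $\B=\bigsqcup_w\oB_w=\bigsqcup_v\oB^v$. Write $\delta_+(p)=w$ for $p\in\oB_w$, and $\delta_-(p)=v$ for $p\in\oB^v$. Then:
\begin{enumerate}
\item the sets $\{\delta_+\ge r\}$ and $\{\delta_-\le r\}$ are open;
\item $\delta_-\le\delta_+$, and $\oB_{r,r}=\{o_r\}$.
\end{enumerate}
In particular, $\B_{v,w}:=\bigsqcup_{v\le v'\le w'\le w}\oB_{v',w'}$ is closed.
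\end{lemma}

\begin{proof}
Let $P_i\supseteq B^+$ be the minimal parabolic subgroup and $U_i^+$ its unipotent radical. If $w<sw$, then $U_{\alpha_i}$ fixes $o_w$. Therefore
\begin{equation}\label{eq:cells}
\oB_w=U_i^+o_w,\qquad\oB_{sw}=U_{\alpha_i}\dot s\,\oB_w,\qquad P_i\,o_w=\oB_w\cup\oB_{sw}.
\end{equation}
So $\bigcup\oB_w$ is $G$-stable, and equals $\B$. If $go\in\oB_w$, then the $\succ$-lowest weight of $g^{-1}\eta$ is $w^{-1}\lambda$. Hence the union is disjoint, and $\delta_+$ is semialgebraic with finitely many values on each $G_N$. We claim:

(a) \emph{If the weight $u^{-1}\lambda$ occurs in $g^{-1}\eta$, then $u\le\delta_+(go)$.}

Let $\Delta$ be the convex hull of the weights of $g^{-1}\eta$. Schubert varieties are compact, so each face of $\Delta$ is the weight polytope of a point of $G/B^+$, obtained from $g^{-1}B^+$ as a limit under a cocharacter. For a vertex, this point is fixed by $T$. For an edge, it is fixed by a subtorus of codimension one, so exactly one of its root coordinates on its Schubert cell is nonzero. Thus the vertices of $\Delta$ lie in $W\lambda$, and the ends of each edge differ by a reflection.

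Now $u^{-1}\lambda$ is a vertex, and it is joined to the lowest vertex by a $\succ$-decreasing path of edges. For $\beta\in\Phi^+$ we have
\[(s_\beta u)^{-1}\lambda=u^{-1}\lambda-\langle\lambda,\beta^\vee\rangle u^{-1}\beta.\]
So each step goes up in $(W,\le)$, and (a) follows.

Nonvanishing of a coefficient is an open condition, so (a) and its dual give (1). Taking $g\in B^-\dot v$ in (a) gives $v\le\delta_+(go)$. Finally, Lemma \ref{lem:gauss} and the uniqueness of the Gauss decomposition give $U^+Q\cap U^-Q=Q$. Applying this to the translate of $\succ$ by $r$ gives $\oB_{r,r}=\{o_r\}$.
\end{proof}

\begin{lemma}\label{lem:rank1}
\begin{enumerate}
\item If $sw<w$, each $p\in\oB_w$ is uniquely $x_i(c)\dot sp'$ with $p'\in\oB_{sw}$, and $c=c(p)$ is continuous. The map $(a,p')\mapsto y_i(a)p'$ is a homeomorphism from $\R^\times\times\oB_{v,sw}$ onto $\oB_{v,w}\cap\{c\ne0\}$, with $c=a^{-1}$.
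\item If $v<sv$, each $p\in\oB^v$ is uniquely $y_i(z)\dot s^{-1}p'$ with $p'\in\oB^{sv}$, and $z=z(p)$ is continuous. The map $(a,p')\mapsto x_i(a)p'$ is a homeomorphism from $\R^\times\times\oB_{sv,w}$ onto $\oB_{v,w}\cap\{z\ne0\}$, with $z=a^{-1}$.
\item If $v<sv$ and $w<sw$, then $\phi(p)=\dot s\,y_i(-z(p))\,p$ defines a homeomorphism $\oB_{v,w}\to\oB_{sv,sw}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Existence follows from \eqref{eq:cells}. Let $\eta_i$ be a highest weight vector of fundamental weight $\omega_i$, and write $p=go$. The lowest weight of $g^{-1}\eta_i$ is $w^{-1}\omega_i$. The lowest weight of
\[g^{-1}x_i(c)\dot s\eta_i=g^{-1}(f_i\eta_i+c\eta_i)\]
is $(sw)^{-1}\omega_i\succ w^{-1}\omega_i$. So $-c$ is the ratio of the coefficients of weight $w^{-1}\omega_i$ in $g^{-1}f_i\eta_i$ and $g^{-1}\eta_i$. This gives uniqueness and continuity. The last assertion follows from \eqref{eq:SL2}.

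Part (2) is dual. In (3), $\phi(p)\in\oB^{sv}$ by (2), and $\phi(p)=x_i(z)\dot sp\in\oB_{sw}$ by (1). The inverse is $p'\mapsto\dot s^{-1}x_i(-c(p'))p'$.
\end{proof}

\subsection{Charts}
For $r\in W$, put
\[N_r=\dot rU_\prec\dot r^{-1},\qquad N_r^\pm=N_r\cap U^\pm,\qquad O_r=N_ro_r.\]
The map $N_r\to O_r$ is bijective, and $\dot sO_r=O_{sr}$. The group $N_r$ contains $U_{-\alpha_i}$ if $r<sr$, and contains $U_{\alpha_i}$ if $sr<r$.

By Lemma \ref{lem:gauss}, applied to another order, each $n\in N_r$ is uniquely $n=g_1g_2=h_1h_2$ with $g_1,h_2\in N_r^-$ and $g_2,h_1\in N_r^+$. Following \cite{KL79,KWY13,BH24}, define
\[\sigma_r=(\sigma_{r,+},\sigma_{r,-}):O_r\to N_r^+o_r\times N_r^-o_r,\qquad no_r\mapsto(g_2o_r,\,h_2o_r).\]
This is a $T$-equivariant bijection, since $g_1$ and $h_1$ are recovered by factoring $g_2h_2^{-1}=g_1^{-1}h_1$. The map $\sigma_{r,+}$ preserves $\delta_-$, and $\sigma_{r,-}$ preserves $\delta_+$. By Lemma \ref{lem:strata}(2),
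\begin{equation}\label{eq:chart}
O_r\subseteq\{\delta_-\le r\le\delta_+\},\qquad O_r\cap\oB_r=N_r^+o_r,\qquad O_r\cap\oB^r=N_r^-o_r.
\end{equation}
We write $Z\Subset O_r$ if $Z\subseteq So_r$ for some bounded $S\subseteq N_r$.

\begin{lemma}\label{lem:embed}
\begin{enumerate}
\item If $S\subseteq N_r$ is bounded, then $S\to So_r$ is a homeomorphism.
\item If $K\subseteq G$ is compact and bounded, then $Ko$ is compact and Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After translating, assume $r=1$. Fix $0\ne\xi\in\V_\mu$, and a finite-dimensional subspace $V'\subseteq\V_{\prec\mu}$ with $S\xi\subseteq\xi+V'$. The set
\[\{(go,[\xi'])\in\B\times\mathbb P(\R\xi\oplus V'):g^{-1}\xi'\in\V_{\succeq\mu}\}\]
is well defined and closed. Its fibre over $no$, for $n\in S$, is the single point $[n\xi]$, because $n^{-1}\xi'\in\V_{\preceq\mu}$ has the same component of weight $\mu$ as $\xi'$. So $no\mapsto[n\xi]$ has a closed graph and a compact target. Hence $n\xi$ depends continuously on $no$.

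(2) The group $Q$ is closed, so $K'Q$ is closed for each compact $K'\subseteq K$. Thus $K\to Ko$ is a closed continuous surjection from a compact Hausdorff space.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $[v,w]$ satisfy \textup{(L)}. Then $[v,w]$ is finite, and $\B_{v,w}$ is compact and Hausdorff. Moreover, $\oB_{v,w}\Subset O_v$ and $\oB_{v,w}\Subset O_w$.
\end{proposition}

\begin{proof}
We use the induction principle, and prove also that $\B_{v,w}\subseteq Ko$ for a compact bounded $K$. This suffices by Lemma \ref{lem:embed}(2). The case $v=w$ is clear. Let $K_i$ be the image of $SO_2$ in the $i$-th copy of $SL_2$.

If $s$ is a cut of $(v,w)$, then \eqref{eq:Z} and \eqref{eq:cells} give
\[[v,w]\subseteq[v,sw]\cup s[v,sw],\qquad\B_{v,w}\subseteq K_i\B_{v,sw},\]
and dually with $(sv,w)$ in place of $(v,sw)$. This proves finiteness and compactness for a pair with a cut. If $v<sv$ and $w<sw$, apply these inclusions to $(v,sw)$. It follows that both properties pass between $(v,w)$ and $(sv,sw)$.

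Next, if $Z\Subset O_r$, then $\dot s^{\pm1}Z\Subset O_{sr}$. In addition, $U_{-\alpha_i}Z\Subset O_r$ when $r<sr$, and $U_{\alpha_i}Z\Subset O_r$ when $sr<r$. For a cut, Lemma \ref{lem:rank1}(2) gives
\[\oB_{v,w}\subseteq U_{-\alpha_i}\dot s^{-1}(\oB_{sv,w}\cup\oB_{sv,sw})\Subset O_v,\]
and dually $\oB_{v,w}\Subset O_w$. For a shift, use the formulas for $\phi$ and $\phi^{-1}$.
\end{proof}

\begin{corollary}\label{cor:product}
Let $[v,w]$ satisfy \textup{(L)}, and let $r\in[v,w]$. Then $\B_{v,w}\cap O_r\Subset O_r$, and
\[\sigma_r:\B_{v,w}\cap O_r\to(\B_{v,r}\cap\oB_r)\times(\B_{r,w}\cap\oB^r)\]
is a homeomorphism, semialgebraic in the coordinates from $N_r$. It maps $\oB_{v',w'}\cap O_r$ onto $\oB_{v',r}\times\oB_{r,w'}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:compact} and \eqref{eq:chart}, the two factors on the right come from bounded subsets of $N_r^+$ and $N_r^-$. The maps $\sigma_r^{\pm1}$ are built from products and Gauss decompositions. So they preserve boundedness, and they are continuous and semialgebraic by Lemma \ref{lem:embed}(1).
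\end{proof}

In particular, $\oB_{v,w}$ is a semialgebraic set. Its connected components are therefore open and closed, and they are stable under $T_{>0}$.

\subsection{Connected components and links}\label{sec:links}
Let $[v,w]$ satisfy (L), and let $Z$ be a connected component of $\oB_{v,w}$. The following lemma is proved as in \cite{BH24}.

\begin{lemma}\label{lem:components}
Suppose that $Z\subseteq O_r$. Then $Z_{v,r}:=\overline Z\cap\oB_{v,r}$ and $Z_{r,w}:=\overline Z\cap\oB_{r,w}$ are connected components of their strata, $o_r\in\overline Z$, and
\[\sigma_r(Z)=Z_{v,r}\times Z_{r,w},\qquad\sigma_r(\overline Z\cap O_r)=(\overline{Z_{v,r}}\cap\oB_r)\times(\overline{Z_{r,w}}\cap\oB^r).\]
\end{lemma}

\begin{proof}
The set $Z$ is a component of $\oB_{v,w}\cap O_r$. By Corollary \ref{cor:product}, $\sigma_r(Z)=Z'\times Z''$ is a product of components, and the second formula holds with $Z'$ and $Z''$. Conjugation by $\tau(t)$ contracts $U^-$ as $t\to0$, and contracts $U^+$ as $t\to\infty$. So $o_r$ lies in $\overline{Z'}$ and in $\overline{Z''}$. Finally, $\sigma_r(p)=(p,o_r)$ on $N_r^+o_r$ and $\sigma_r(p)=(o_r,p)$ on $N_r^-o_r$. Hence $Z'=Z_{v,r}$ and $Z''=Z_{r,w}$.
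\end{proof}

Now let $v<w$, and put $C=\overline Z\cap\oB^v$. This is an open subset of the compact space $\overline Z$, and $C\Subset O_v$. By \S\ref{sec:KM}, the map $no_v\mapsto n\eta-\eta$ embeds $C$ in a finite-dimensional graded vector space, on which $\tau$ acts with positive weights. Choose a Euclidean norm for which the weight spaces are orthogonal. The norm then increases strictly from $0$ to $\infty$ along each nonzero orbit of $\tau(\R_{>0})$.

Since $C$ is locally compact, the \emph{link} $L=C\cap\{\|\cdot\|=\varepsilon\}$ is compact for small $\varepsilon$. The map $(t,p)\mapsto\tau(t)p$ identifies $C$ semialgebraically with the open cone over $L$.

A \emph{monomial parametrization} of $Z$ is a homeomorphism
\[\R_{>0}^n\to Z,\qquad(a_1,\dots,a_n)\mapsto g_1\cdots g_m\,o_r,\]
in which each $a_j$ occurs in exactly one factor, as some $x_i(a_j)$ or $y_i(a_j)$, and the other factors have the form $\dot s_i^{\pm1}$. Such a map is semialgebraic, and $\tau(t)$ multiplies each $a_j$ by a nonzero power of $t$. So, if $Z$ has a monomial parametrization, then semialgebraically
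\begin{equation}\label{eq:slice}
L\cap Z\cong\{a_1=1\}\cong\R^{n-1}.
\end{equation}

\section{Totally positive cells}

Every interval in this section is assumed to satisfy (L).

\subsection{Definition of the cells}
Put
\[\bar w=\dot w\prod_{\beta\in\Phi^+\setminus\Psi,\ w\beta\in\Phi^-}\beta^\vee(-1).\]
Since $\dot s^2=\alpha_i^\vee(-1)$, we have $\overline{sw}=\dot s\,\bar w$ whenever $w<sw$. This rule and $\bar1=1$ determine the elements $\bar w$, and the rule is self-dual.

Consider the covering $G/T_{>0}U_\succ\to\B$, and let $\tilde o_r$ be the class of $\bar r$. Each point of $O_r$ has a unique lift in $\tilde O_r:=N_r\tilde o_r$. The set $\tilde O_r$ is stable under $T_{>0}$, and $\dot s\,\tilde O_r=\tilde O_{sr}$ if $r<sr$.

\begin{definition}
A point $p\in\oB_{v,w}$ is \emph{coherent} if it has a lift $\tilde p$ that lies in $\tilde O_r$ for every $r\in[v,w]$. By recursion on $\ell(v,w)$, let $Y_{v,w}$ be the set of coherent points $p$ such that
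\[\sigma_r(p)\in Y_{v,r}\times Y_{r,w}\qquad\text{for all }v<r<w.\]
\end{definition}

A point of $\oB_w$ has exactly one lift in $U^+\tilde o_w$, because a conjugate of an element of $U^+$ by $\bar w$ has trivial diagonal blocks on $\V$. The dual statement holds for $\oB^v$. By \eqref{eq:chart}, the lift $\tilde p$ of a coherent point lies in both $U^+\tilde o_w$ and $U^-\tilde o_v$. We will use two consequences.
\begin{enumerate}
\item[(F1)] If $g\in U^+\cup U^-$, and both $p$ and $gp$ are coherent, then $\widetilde{gp}=g\tilde p$.
\item[(F2)] Let $p$ be coherent. If $v\lessdot r$, then $\sigma_{r,+}(p)$ is coherent. If $r\lessdot w$, then $\sigma_{r,-}(p)$ is coherent.
\end{enumerate}
For (F2), write $\tilde p=g_1g_2\tilde o_r$. Then $g_2\tilde o_r$ lies in $U^+\tilde o_r$ and in $U^-\tilde o_v$, and it lifts a point of $\oB_{v,r}\subseteq O_v\cap O_r$. The second case is dual.

\subsection{Main result of this section}

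\begin{theorem}\label{thm:cells}
Let $[v,w]$ satisfy \textup{(L)}, and put $n=\ell(v,w)$.
\begin{enumerate}
\item $Y_{v,w}$ is a connected component of $\oB_{v,w}$, with a monomial parametrization by $\R_{>0}^n$.
\item $\sigma_r(Y_{v,w})=Y_{v,r}\times Y_{r,w}$ for every $r\in[v,w]$.
\item $\overline{Y_{v,w}}=\bigsqcup_{v\le v'\le w'\le w}Y_{v',w'}$.
\item If $v<sv$ and $w<sw$, then $\phi(Y_{v,w})=Y_{sv,sw}$.
\end{enumerate}
\end{theorem}

The proof is by induction on $n$ and occupies the next three subsections.

\subsection{The action of the simple root subgroups}
If $sw<w$, then \eqref{eq:SL2} and \eqref{eq:cells} give, for $a\neq0$,
\begin{equation}\label{eq:sign}
y_i(a)\,U^+\tilde o_{sw}\subseteq U^+\dot s\,\alpha_i^\vee(a)\,\tilde o_{sw}.
\end{equation}
The right side equals $U^+\tilde o_w$ if $a>0$. It is disjoint from $U^+\tilde o_w$ if $a<0$, since $\alpha_i^\vee(-1)\notin T_{>0}$.

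\begin{lemma}\label{lem:action}
Assume parts \textup{(1)} and \textup{(2)} of Theorem \ref{thm:cells} for $[v,w]$ and its subintervals.
\begin{enumerate}
\item If $v\le sw<w$, then $Y_{v,w}=y_i(\R_{>0})Y_{v,sw}$.
\item If $sw<w$, then $c\ge0$ on $Y_{v,w}$, and $y_i(\R_{\ge0})Y_{v,w}=Y_{v,w}$.
\end{enumerate}
Dually, $Y_{v,w}=x_i(\R_{>0})Y_{sv,w}$ if $v<sv\le w$. If $v<sv$, then $z\ge0$ on $Y_{v,w}$, and $x_i(\R_{\ge0})Y_{v,w}=Y_{v,w}$.
\end{lemma}

\begin{proof}
(1) The set $\{c=0\}=\dot s\,\oB_{sw}$ misses $O_{sw}$, because $\oB_{sw}$ misses $O_w$ by \eqref{eq:chart}. So $c\ne0$ on $Y_{v,w}$. By Lemma \ref{lem:rank1}(1), $Y_{v,w}$ is the product of a half-line and a component of $\oB_{v,sw}$. We have $\sigma_{sw,+}(y_i(a)p')=p'$, since $y_i(a)\in N_{sw}^-$. Hence that component is $Y_{v,sw}$. The half-line is positive by (F1) and \eqref{eq:sign}.

(2) If $v\le sw$, this follows from (1). Otherwise $c=0$ on all of $\oB_{v,w}$. The identity $y_i(a)\dot s=\dot sx_i(-a)$ then shows that $U_{-\alpha_i}$ preserves this stratum, and hence each of its components.
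\end{proof}

\subsection{A recognition criterion}

\begin{proposition}\label{prop:recognize}
Let $n=\ell(v,w)\ge2$, and assume Theorem \ref{thm:cells} in smaller lengths. Let $Z$ be a connected component of $\oB_{v,w}$ that consists of coherent points and has a monomial parametrization by $\R_{>0}^n$. Then the open interval $(v,w)$ is nonempty. Call $r\in(v,w)$ \emph{good} if $\overline Z\supseteq Y_{v,r}\cup Y_{r,w}$. If $n=2$, or if some $r$ is good, then $Z=Y_{v,w}$ and parts \textup{(1)--(3)} of Theorem \ref{thm:cells} hold.
\end{proposition}

\begin{proof}
By coherence, Lemma \ref{lem:components} applies to every $r\in[v,w]$. Thus $r$ is good if and only if $\sigma_r(Z)=Y_{v,r}\times Y_{r,w}$.

\emph{Step 1. The open interval is nonempty, and its comparability graph is connected if $n\ge3$.}
By \eqref{eq:slice}, the link $L$ is a compactification of $L\cap Z\cong\R^{n-1}$. The remainder $L\setminus Z$ is the intersection of the closures of the exteriors of large balls. So it is nonempty, and it is connected if $n\ge3$. On the other hand,
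\[L\setminus Z=\bigsqcup_{v<r<w}L\cap Z_{v,r},\]
and every term is nonempty. By Lemma \ref{lem:strata}, the union of the terms over a component of the comparability graph is closed. This proves the claim.

\emph{Step 2. Every $r\in(v,w)$ is good.}
For $n=2$ this follows from (F2), since in length one the cell is the set of all coherent points. Let $n\ge3$, let $r$ be good, and let $r<r'<w$. By Lemma \ref{lem:components} and the induction hypothesis,
\[\overline Z\supseteq\sigma_r^{-1}(Y_{v,r}\times Y_{r,r'})=Y_{v,r'},\qquad\overline Z\supseteq\overline{Y_{r,w}}\supseteq Y_{r',w}.\]
So $r'$ is good. The same holds dually for $v<r'<r$. Now apply Step 1.

\emph{Step 3. Conclusion.}
By Step 2 we have $Z\subseteq Y_{v,w}$. For any $r\in(v,w)$ we also have $Y_{v,w}\subseteq\sigma_r^{-1}(Y_{v,r}\times Y_{r,w})=Z$. This gives (1) and (2).

For (3), note first that $o_v,o_w\in\overline Z$. Every other proper subinterval $[v',w']$ has $v'\in(v,w)$ or $w'\in(v,w)$. In the first case $\oB_{v',w'}\subseteq N^-_{v'}o_{v'}$. Lemma \ref{lem:components} at $r=v'$ then gives
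\[\overline Z\cap\oB_{v',w'}=\overline{Y_{v',w}}\cap\oB_{v',w'}=Y_{v',w'}.\]
The second case is dual.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cells}}
The case $n=0$ is clear.

Let $n=1$. If $s$ is a cut, then $w=sv$ and $\oB_{v,w}=y_i(\R^\times)o_v$. By \eqref{eq:sign}, the coherent points are the $y_i(a)o_v$ with $a>0$. If $v<sv$ and $w<sw$, then $sv\not\le w$. So $z=0$ and $\phi=\dot s$ on $\oB_{v,w}$, and this map matches the coherent points of the two strata. The theorem for $n=1$ follows from the induction principle and Lemma \ref{lem:components}.

Let $n\ge2$, and assume the theorem in smaller lengths.

\smallskip
\noindent\textbf{Cuts.} Suppose that $v<sv$ and $sw<w$. Put $Z=y_i(\R_{>0})Y_{v,sw}$. By Lemma \ref{lem:rank1}(1), this is a component of the open subset $\{c\ne0\}$ of $\oB_{v,w}$, and it has a monomial parametrization. For $p=y_i(a)p'\in Z$, Lemma \ref{lem:action} gives
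\[z(p)=a+z(p')\ge a,\qquad\text{so}\qquad c(p)\,z(p)\ge1.\]
Both $c$ and $z$ are continuous on $\oB_{v,w}$. So $c\neq0$ on the closure of $Z$ in this stratum, and $Z$ is a component of $\oB_{v,w}$.

We check that $y_i(a)\tilde p'\in\tilde O_r$ for all $r\in[v,w]$.
\begin{itemize}
\item If $r<sr$, then $r\in[v,sw]$ and $y_i(a)\in N_r$, so the claim holds.
\item If $sr<r$, then $sr\in[v,sw]$. By Lemma \ref{lem:action} and (F1), $x_i(a^{-1})\tilde p'$ is the coherent lift of a point of $Y_{v,sw}$, so it lies in $\tilde O_{sr}$. Since $x_i(a^{-1})\in N_r$, we obtain
\[y_i(a)\tilde p'=x_i(a^{-1})\,\dot s\,\alpha_i^\vee(a)\,x_i(a^{-1})\tilde p'\in N_r\,\dot s\,\tilde O_{sr}=\tilde O_r.\]
\end{itemize}
Thus $Z$ consists of coherent points. The element $sw$ is good, since $\overline Z\supseteq Y_{v,sw}$ and $Z_{sw,w}=Y_{sw,w}$ by (F2). Proposition \ref{prop:recognize} now gives (1)--(3).

\smallskip
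\noindent\textbf{Shifts.} Suppose that $v<sv$ and $w<sw$, and that (1)--(3) hold for $[v,w]$. The set $Z=\phi(Y_{v,w})$ is a component of $\oB_{sv,sw}$. We show that $Z=Y_{sv,sw}$, and that (1)--(3) hold for $[sv,sw]$.

If $sv\le w$, Lemma \ref{lem:action} writes each $p\in Y_{v,w}$ as $x_i(z^{-1})p_0$, with $z=z(p)>0$ and $p_0\in Y_{sv,w}$. By (F1) and \eqref{eq:SL2},
\begin{equation}\label{eq:shift}
\dot s\,y_i(-z)\,\tilde p=\alpha_i^\vee(z)\,y_i(z)\,\tilde p_0=y_i(z^{-1})\,\alpha_i^\vee(z)\,\tilde p_0.
\end{equation}
Hence $Z=y_i(\R_{>0})Y_{sv,w}$. If $sv\not\le w$, then $z=0$ and $Z=\dot sY_{v,w}$. In both cases $Z$ has a monomial parametrization.

We check that $\dot s\,y_i(-z)\tilde p\in\tilde O_r$ for all $r\in[sv,sw]$.
\begin{itemize}
\item If $sr<r$, then $sr\in[v,w]$ and $y_i(-z)\in N_{sr}$. So the point lies in $\dot s\,\tilde O_{sr}=\tilde O_r$.
\item If $r<sr$, then $sv\le r\le w$ and $y_i(z^{-1})\in N_r$. So the claim follows from \eqref{eq:shift}.
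\end{itemize}
Thus $Z$ consists of coherent points.

It remains to find a good element. If $sv\le w$, then $w$ is good, by the argument used for cuts. Suppose that $sv\not\le w$. Then $s$ raises every element of $[v,w]$, by \eqref{eq:Z}, and $\phi=\dot s$ on every stratum of $\B_{v,w}$. Choose $v<r<w$, which is possible by Proposition \ref{prop:recognize} applied to $Y_{v,w}$. Part (4) in smaller lengths gives
\[\overline Z\supseteq\dot sY_{v,r}\cup\dot sY_{r,w}=Y_{sv,sr}\cup Y_{sr,sw}.\]
So $sr$ is good, and Proposition \ref{prop:recognize} applies.

Downward shifts are dual. The induction principle now gives (1)--(3) in length $n$. The argument for shifts then gives (4) for every $s$. \qed

\subsection{Regularity}
Write
\[R_{v,w}=\overline{Y_{v,w}},\qquad C_{v,w}=R_{v,w}\cap\oB^v,\qquad C'_{v,w}=R_{v,w}\cap\oB_w,\]
and let $L_{v,w}\subseteq C_{v,w}$ be the link. By coherence, Theorem \ref{thm:cells}(3) and \eqref{eq:chart},
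\[R_{v,w}\cap O_r=R_{v,w}\cap\{\delta_-\le r\le\delta_+\}.\]
So these sets are open in $R_{v,w}$, although $O_r$ need not be open in $\B$. They form a finite semialgebraic atlas. The transition maps are semialgebraic because each $Q\cap G_N$ is semialgebraic. As $R_{v,w}$ is compact and Hausdorff, a semialgebraic partition of unity embeds it in a Euclidean space as a semialgebraic set.

\begin{theorem}\label{thm:regular}
Let $[v,w]$ satisfy \textup{(L)}, and put $n=\ell(v,w)$. Then $R_{v,w}$ is semialgebraically homeomorphic to an $n$-simplex, with interior $Y_{v,w}$. If $n\ge1$, then $L_{v,w}$ is semialgebraically homeomorphic to an $(n-1)$-simplex, with interior $L_{v,w}\cap Y_{v,w}$.
\end{theorem}

\begin{proof}
We first treat the link, by induction on $n$. The statement for $L_{v,w}$ implies that its open cone $C_{v,w}$ is a closed half-space with interior $Y_{v,w}$.

The open sets $L_{v,w}\cap O_r$, for $v<r\le w$, cover $L_{v,w}$. The map $\sigma_r$ gives a $\tau$-equivariant homeomorphism
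\[C_{v,w}\cap O_r\cong Y_{v,r}\times C_{r,w}.\]
Let $a_1$ be the first monomial coordinate on $Y_{v,r}$. Both $L_{v,w}\cap O_r$ and $\{a_1=1\}\times C_{r,w}$ are cross-sections for the action of $\tau(\R_{>0})$. Therefore, semialgebraically,
\[L_{v,w}\cap O_r\cong\R^{\ell(v,r)-1}\times C_{r,w}.\]
By induction, $C_{r,w}$ is a point or a half-space, with interior $Y_{r,w}$. So $L_{v,w}$ is a compact semialgebraic manifold with interior $L_{v,w}\cap Y_{v,w}$. By \eqref{eq:slice} and Lemma \ref{lem:ball}, it is a simplex.

By duality, $C'_{v,r}$ is also a point or a half-space, with interior $Y_{v,r}$. The charts
\[R_{v,w}\cap O_r\cong C'_{v,r}\times C_{r,w}\]
show that $R_{v,w}$ is a compact semialgebraic manifold with interior $Y_{v,w}\cong\R^n$. Apply Lemma \ref{lem:ball} once more.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{thm:local}}
The implication (a)$\Rightarrow$(b) is Proposition \ref{prop:thin}. For (b)$\Rightarrow$(c), take $R=R_{v,w}$ and apply Theorems \ref{thm:cells} and \ref{thm:regular}.

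Assume (c). A closed cell meets only finitely many cells, so $[v,w]$ is finite. If $a\lessdot b\lessdot c$, then $[a,a]\subset[a,b]\subset[a,c]$ is a saturated chain of faces. In a regular CW complex exactly two faces lie strictly between the ends of such a chain. So $[a,c]$ has four elements, which proves (a).

It remains to show that $Y_{v,w}\subseteq\B_{\ge0}$. The set $\B_{\ge0}$ is closed and stable under $G_{\ge0}$. If $r<sr$, then $Y_{r,sr}=y_i(\R_{>0})o_r=x_i(\R_{>0})o_{sr}$, and its closure contains $o_r$ and $o_{sr}$. So $\B_{\ge0}$ contains every $o_r$.

Now use the induction principle. For a cut, $Y_{v,w}=y_i(\R_{>0})Y_{v,sw}$. If $v<sv$ and $w<sw$, then $[v,sw]$ satisfies (L), and
\[Y_{sv,sw}\subseteq\overline{Y_{v,sw}}=\overline{y_i(\R_{>0})Y_{v,w}}.\]
Downward shifts are dual. \qed

\subsection{Proof of Theorem \ref{thm:global}}
By Theorem \ref{thm:local}, (a) and (b) are equivalent, and both follow from (c). Assume (b), and put $\mathcal Y=\bigsqcup_{v\le w}Y_{v,w}\subseteq\B_{\ge0}$.

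Each set $G_No$ meets only finitely many strata. So a subset of $\mathcal Y$ that meets every $R_{v,w}$ in a closed set is closed in $\B$. In particular, $\mathcal Y$ is closed and carries the weak topology. By Theorems \ref{thm:cells} and \ref{thm:regular}, it is a regular CW complex with the required face order.

By Lemma \ref{lem:action}, for $a>0$ we have
\[y_i(a)Y_{v,w}\subseteq Y_{v,\max(w,s_iw)},\qquad x_i(a)Y_{v,w}\subseteq Y_{\min(v,s_iv),w}.\]
So $\mathcal Y$ is stable under $G_{\ge0}$, and it contains $o$. Hence $\mathcal Y=\B_{\ge0}$ and $Y_{v,w}=\B_{v,w,>0}$. \qed

\subsection{Iterated parabolic twists}
We prove Corollary \ref{cor:iterated}. Let $\xi_j$ be a dominant coweight that vanishes exactly on the simple roots indexed by $J_j$. The set $\Psi$ comes from any order that refines the lexicographic order given by $\epsilon_1\xi_1,\dots,\epsilon_k\xi_k$.

Given $v<w$, we find the root required by (L) by induction on $k$. By duality assume $\epsilon_1=+$, and write $J=J_1$ and $\xi=\xi_1$. If $\beta\in\Phi^+$ and $u<s_\beta u$, then $u\xi-s_\beta u\xi\in\R_{\ge0}\beta^\vee$. So $v\xi-w\xi$ is a nonnegative combination of simple coroots.

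Suppose that $v\xi=w\xi$. Then any chain from $v$ to $w$ stays in one coset $u_0W_J$, where $u_0$ has minimal Coxeter length. Since $u_0\Phi_J^+\subseteq\Phi^+$, left translation by $u_0^{-1}$ gives a chain in $W_J$ for the twist $\Psi\cap\Phi_J$. By induction there is a suitable $\beta\in\Phi_J^+$ for its endpoints, and $u_0\beta$ works for $(v,w)$.

Suppose that $v\xi\ne w\xi$. Let $d$ be the shortest element of $W_Jv^{-1}wW_J$, and choose $u\in vW_J$ with $ud\xi=w\xi$. A reduced word for $d$ gives
\[\xi-d\xi=\sum_{\gamma\in\Phi^+\cap d\Phi^-}m_\gamma\gamma^\vee,\qquad m_\gamma\ge0.\]
By the minimality of $d$, each such $\gamma$ satisfies $\langle\gamma,\xi\rangle>0>\langle\gamma,d\xi\rangle$. Now $v\xi-w\xi=\sum m_\gamma(u\gamma)^\vee$ is a nonzero nonnegative combination of simple coroots, so some $\beta=u\gamma$ is positive. It satisfies $\langle\beta,v\xi\rangle>0>\langle\beta,w\xi\rangle$. Hence $v<s_\beta v$ and $s_\beta w<w$. \qed

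\smallskip
To compare with \cite{HX26a}, take $k=2$, $J_1=J$ and signs $(+,-)$. Let $U_J^\pm$ be the unipotent subgroups of the Levi subgroup for $J$, and let $U_{P_J^\pm}$ be the unipotent radicals of the two parabolic subgroups. Then $U_J^-$ and $U_{P_J^+}$ lie in $U_\succ$, while $U_J^+$ and $U_{P_J^-}$ lie in $U_\prec$. Since $U_\prec\cap Q=1$, we get $Q\cap U^-=U_J^-$ and $Q\cap U^+=U_{P_J^+}$. Lemma \ref{lem:gauss} now gives $Q={}^JB^+$. So $\B$, its strata and $\B_{\ge0}$ are those of \cite{HX26a}.

\subsection{Links}
The closure of $L_{v,w}\cap Y_{v,r}$ is a link for $[v,r]$. Theorem \ref{thm:regular} therefore gives the following.

\begin{corollary}
Let $[v,w]$ be a spherical interval with $v<w$. Then $L_{v,w}$ is a regular CW complex with face poset $\{r:v<r\le w\}$, and all its closed cells are PL balls.
\end{corollary}

For $\Psi=\Phi^+$ and $v=1$, this is the link of the identity in $\overline{U^-_{w,>0}}$. The corollary thus extends the theorems of Hersh \cite{Her14} and Bao--He \cite{BH24} to every Coxeter system of finite rank with all $m_{ij}\in\{2,3,4,6,\infty\}$. The triangle group with labels $3,3,4$ is an example that does not arise from a symmetrizable Cartan matrix.

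\end{document}
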